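\documentclass[12pt]{amsart}

\title{Kissing numbers of closed hyperbolic manifolds by packing balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\kiss}{Kiss}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\genus}{genus}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Fortier Bourque and Petri that bounds the kissing number of a closed hyperbolic manifold by a function of its volume and systole. The Selberg trace formula is replaced by a packing of unit balls, and no estimates on collars or Margulis tubes are needed. The argument extends to variable negative curvature.
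\end{abstract}

\maketitle

\section{Introduction}

In a closed negatively curved manifold $M$, the least length of a closed geodesic is called the \emph{systole} $\sys(M)$, and the number of oriented closed geodesics of that length is called the \emph{kissing number} $\kiss(M)$. The name is borrowed from sphere packings. The purpose of this note is to show that the most basic argument about sphere packings, slightly adjusted, gives the known upper bound on $\kiss(M)$ for hyperbolic manifolds.

\subsection*{Flat tori}
The argument we have in mind is the following. If the shortest non-zero vectors of a lattice in $\RR^n$ have length $\ell$, then the open balls of radius $\ell/2$ around these vectors and around the origin are disjoint and lie in a ball of radius $3\ell/2$. Comparing volumes, there are at most $3^n-1$ shortest vectors, that is, homotopy classes of shortest closed geodesics in the quotient torus.

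\subsection*{Hyperbolic surfaces and graphs}
Parlier \cite{Par} proved that a closed orientable hyperbolic surface with systole $\ell$ has kissing number at most a constant times $\genus(M)\,e^{\ell/2}/\ell$. He covers the surface with disks of radius about $e^{-\ell/4}$ and counts the shortest geodesics through each disk. This takes trigonometric estimates on how close two such geodesics can come without crossing, on the angle at which they cross, and on where they cross. Fortier Bourque and Petri \cite{FBPgraphs} adapted the method to graphs, where the key point is that two shortest cycles cannot run together for more than half of their length.

\subsection*{Hyperbolic manifolds}
The result we reprove is the extension of Parlier's bound to all dimensions.

\begin{thm}[{Fortier Bourque--Petri \cite[Theorem 1.1]{FBP}}] \label{thm:main}
Let $M$ be a closed hyperbolic manifold of dimension $n\geq 2$. Then
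\[
\kiss(M) \leq A_n \vol(M)\,\frac{e^{(n-1)\sys(M)/2}}{\sys(M)},
\]
where $A_n>0$ depends only on $n$.
\end{thm}

There is no restriction on the systole, and $M$ need not be orientable. The only earlier proof we know of for $n\geq 3$ is the one in \cite{FBP}. When the systole is bounded below, it applies the Selberg trace formula to a specially built test function, with sign conditions on both the function and its Fourier transform. When the systole is small, it quotes Keen's collar lemma \cite{Keen} and Buser's estimates on tubes around short geodesics \cite{Buser}. The paper \cite{FBP} also contains bounds on the rest of the length spectrum, which we do not discuss.

\subsection*{Comments on the proof}
Write $\ell=\sys(M)$. By Fubini's theorem, it is enough to show that $O(e^{(n-1)\ell/2})$ lifts of shortest geodesics pass within distance $1$ of any point $x\in\HH^n$. Each of them yields a point in the orbit of $x$ at distance at most $\ell+2$ from $x$, and the balls of radius $\ell/2$ around the orbit points are disjoint. Comparing volumes as for flat tori gives $O(e^{(n-1)\ell})$, the square of what we want. The remedy is to keep, from each of these large balls, only the unit ball closest to $x$. These unit balls fit in a ball of radius $\ell/2+4$, which gives the right exponent (Lemma~\ref{lem:long}). If $\ell\leq 2$, we pack balls in the space of matrices instead (Lemma~\ref{lem:short}).

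The passage from a local count to a global one follows Parlier, with a standard unfolding integral in place of his covering. Lemma~\ref{lem:long} can be seen as a coarse version of the fact about graphs recalled above. Shrinking a ball towards a neighbor is a familiar device for packings, but we have not seen it applied to this problem. Lemma~\ref{lem:short} is a weak form of the Margulis lemma. We prove it in full, by the classical commutator argument of Zassenhaus \cite{Zas} and Kazhdan--Margulis \cite{KM}.

\subsection*{Variable curvature}
The packing argument uses only the triangle inequality and volumes of balls, so it also applies where the Selberg trace formula is not available.

\begin{thm} \label{thm:variable}
After increasing $A_n$, the inequality in Theorem~\ref{thm:main} holds for all closed Riemannian $n$-manifolds with sectional curvature in $[-1,0)$.
\end{thm}

For this extension, and only for it, we quote the Margulis lemma.

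\subsection*{Notation}
We denote by $B(x,R)$ the open ball of radius $R$ around $x$, and by $V(R)$ the volume of such a ball in $\HH^n$. Write $M=\Gamma\backslash\HH^n$, where the group $\Gamma$ acts freely and properly discontinuously by isometries, and let $\ell=\sys(M)$. Since $M$ is closed, each non-trivial $g\in\Gamma$ preserves exactly one line, its \emph{axis} $\alpha_g$, and translates along it by $\min_y d(y,gy)\geq\ell$. We orient $\alpha_g$ in the direction of translation.

Let $S\subset\Gamma$ be the set of elements that translate by exactly $\ell$. It consists of $\kiss(M)$ conjugacy classes. As the action is free, an element of $S$ is determined by its oriented axis, so a line is the axis of at most two elements of $S$. For $x\in\HH^n$, let
\[
S(x):=\{\,g\in S : d(x,\alpha_g)<1\,\}.
\]
Going from $x$ to $gx$ by way of the axis shows that
\begin{equation} \label{eq:move}
d(x,gx)<\ell+2 \quad\text{for every } g\in S(x).
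\end{equation}

\section{Short geodesics}

We begin with the local count when the systole is small.

\begin{lem} \label{lem:short}
If $\ell\leq 2$, then $\#S(x)\leq N_n:=2+(1+8e^8)^{(n+1)^2}$ for every $x\in\HH^n$.
\end{lem}

\begin{proof}
Use the hyperboloid model with $x=(1,0,\dots,0)$, so that $\Gamma$ is a group of square matrices of size $n+1$, and let $\|\cdot\|$ be the Euclidean operator norm. An isometry $g$ is an orthogonal matrix followed by the translation from $x$ to $gx$, which is a symmetric matrix with eigenvalues $1$ and $e^{\pm d(x,gx)}$. Hence
\[
\|g\|=\|g^{-1}\|=e^{d(x,gx)}.
\]
In particular, bounded subsets of $\Gamma$ are finite, and we can choose $a\in\Gamma\setminus\{I\}$ with $\|a-I\|$ minimal.

We claim that every $b\in\Gamma\setminus\{I\}$ with $\|b-I\|\leq 1/4$ has the same axis as $a$, up to orientation. Indeed, $a^{-1}$ and $b^{-1}$ have norm at most $5/4$, and $ab-ba=(a-I)(b-I)-(b-I)(a-I)$, so
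\[
\|aba^{-1}b^{-1}-I\|\leq \tfrac{25}{16}\,\|ab-ba\|\leq\tfrac{25}{8}\,\|a-I\|\,\|b-I\|<\|a-I\|.
\]
By minimality, $b$ commutes with $a$. It therefore preserves the line $\alpha_a$, which proves the claim.

The elements of $S(x)$ and their inverses have norm at most $e^4$ by \eqref{eq:move}. Suppose that two distinct elements $g,h\in S(x)$ satisfy $\|g-h\|\leq\delta:=e^{-4}/4$. Then the claim applies both to $b=g^{-1}h$ and to $gbg^{-1}=hg^{-1}$. Since $g$ sends the axis of the first to the axis of the second, it preserves the line $\alpha_a$. At most two elements of $S(x)$ do so. The others are thus more than $\delta$ apart, and the balls of radius $\delta/2$ around them are disjoint and lie in a ball of radius $e^4+\delta/2$. Comparing volumes in the space of matrices, there are at most $(1+2e^4/\delta)^{(n+1)^2}$ of them.
\end{proof}

\section{Averaging}

The next lemma turns a local count into a bound on the kissing number. It accounts for the factor $\vol(M)/\sys(M)$ in Theorem~\ref{thm:main}.

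\begin{lem} \label{lem:average}
We have $\ \kiss(M)\,\ell\, V(1)\leq 2\vol(M)\,\sup_{x}\#S(x)$.
\end{lem}

\begin{proof}
Let $g_1,\dots,g_k$ represent the $k=\kiss(M)$ conjugacy classes in $S$, and let $J_i$ be a half-open segment of length $\ell$ in the oriented axis of $g_i$. By minimality of $\ell$, the stabilizer of this oriented axis is generated by $g_i$. So the oriented segments $fJ_i$, for $f\in\Gamma$ and $1\leq i\leq k$, tile the oriented axis of each element of $S$ exactly once. A line meets a unit ball in length at most $2$, hence
\[
\sum_{i=1}^k\sum_{f\in\Gamma}\length\big(fJ_i\cap B(x,1)\big)\leq 2\,\#S(x).
\]
Integrate over $x$ in a fundamental domain $F$ for $\Gamma$. The right-hand side gives at most $2\vol(M)\sup_x\#S(x)$. By Fubini's theorem, each of the $k$ terms on the left gives
\begin{align*}
\sum_{f\in\Gamma}\int_{F}\length\big(J_i\cap B(f^{-1}x,1)\big)\,dx
&=\int_{\HH^n}\length\big(J_i\cap B(x,1)\big)\,dx\\
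&=\int_{J_i}\vol\big(B(y,1)\big)\,dy=\ell\,V(1). \qedhere
\end{align*}
\end{proof}

\section{Kissing numbers}

We now come to the packing that takes the place of the trace formula.

\begin{lem} \label{lem:long}
If $\ell\geq 2$, then $\#S(x)\leq V(\ell/2+4)/V(1)$ for every $x\in\HH^n$.
\end{lem}

\begin{proof}
For $g\in S(x)$, let $y_g$ be the point of the segment $[x,gx]$ at distance $\ell/2-1$ from $gx$. Then $B(y_g,1)\subset B(gx,\ell/2)$. Since $d(gx,hx)\geq \ell$ whenever $g\neq h$, the balls $B(y_g,1)$ are pairwise disjoint. By \eqref{eq:move},
\[
d(x,y_g)<(\ell+2)-(\ell/2-1)=\ell/2+3,
\]
so they are all contained in $B(x,\ell/2+4)$. Comparing volumes gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\sigma_n$ is the area of the unit sphere in $\RR^n$, then
\[
V(R)=\sigma_n\int_0^R\sinh^{n-1}(t)\,dt\leq\sigma_n e^{(n-1)R}.
\]
Whatever the value of $\ell$, Lemmas \ref{lem:short} and \ref{lem:long} therefore give $\#S(x)\leq C_n e^{(n-1)\ell/2}$ for every $x$, where $C_n:=\max\{N_n,\ \sigma_ne^{4(n-1)}/V(1)\}$. By Lemma~\ref{lem:average}, the theorem holds with $A_n:=2C_n/V(1)$.
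\end{proof}

The constant above is explicit but crude. In what follows, $S_r(x)$ denotes the set of $g\in S$ with $d(x,\alpha_g)<r$.

\begin{rem}
For orientable surfaces, a little trigonometry also recovers the numerical bound in \cite{FBP}. Choose $r$ with $\sinh r=1$. The points within distance $r$ of $\alpha_{g_i}$ that project into $J_i$ form a strip of area $2\ell$, so the tiling in Lemma~\ref{lem:average} gives $\int_F\#S_r(x)\,dx=2\ell\kiss(M)$.

For $g\in S_r(x)$, the formula $\sinh(d(x,gx)/2)=\cosh (d(x,\alpha_g))\sinh(\ell/2)$ shows that $d(x,gx)\in[\ell,L]$, where $\sinh(L/2)=\sqrt2\sinh(\ell/2)$. If $g,h\in S_r(x)$ are distinct and $\theta$ is the angle at $x$ between $gx$ and $hx$, the law of cosines yields
\[
\sinh^2(\ell/2)\leq\sinh^2\big((L-\ell)/2\big)+\sinh^2(L)\sin^2(\theta/2).
\]
With $c=\cosh\ell$, this reads $1\leq(\sqrt{c+1}-\sqrt c\,)^2+8c\sin^2(\theta/2)$. The first term on the right is at most $1/(4c+1)$, so $(\theta/2)^2\geq1/(8c+2)\geq e^{-\ell}/10$. It follows that $\#S_r(x)\leq\pi\sqrt{10}\,e^{\ell/2}$. Since $M$ has area $4\pi(\genus(M)-1)$, we get
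\[
\kiss(M)\leq 2\pi^2\sqrt{10}\,\big(\genus(M)-1\big)\,\frac{e^{\ell/2}}{\ell}
\]
for all $\ell>0$. Here $2\pi^2\sqrt{10}\approx62.42$, while the constant in \cite{FBP} is about $63.71$. The trace formula method for surfaces is refined in \cite{FBPlp}.
\end{rem}

\section{Variable curvature}

Let $M=\Gamma\backslash X$ be a closed $n$-manifold with sectional curvature in $[-1,0)$, where $X$ is the universal cover. The description of axes and closed geodesics in the introduction remains valid. We use two standard results.
\begin{itemize}
\item The comparison theorems of G\"unther and Bishop \cite[\S III.4]{Chavel}: every ball of radius $R$ in $X$ has volume between $\omega_nR^n$ and $V(R)$, where $\omega_n$ is the volume of the Euclidean unit ball.
\item The Margulis lemma \cite[\S\S 8--9]{BGS}: there is a constant $\mu_n>0$, depending only on $n$, such that for every $x\in X$, the group generated by the elements $g\in\Gamma$ with $d(x,gx)<\mu_n$ has a nilpotent subgroup of finite index.
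\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:variable}]
Let $r:=\mu_n/4$. As in \eqref{eq:move}, each element of $S_r(x)$ moves $x$ by less than $\ell+2r$. The proof of Lemma~\ref{lem:average}, with balls of radius $r$, gives
\[
\kiss(M)\,\ell\,\omega_nr^n\leq 2r\vol(M)\,\sup_x\#S_r(x),
\]
so it suffices to bound $\#S_r(x)$ by a constant times $e^{(n-1)\ell/2}$.

If $\ell\geq2r$, the proof of Lemma~\ref{lem:long}, with $y_g$ at distance $\ell/2-r$ from $gx$, gives
\[
\#S_r(x)\leq\frac{V(\ell/2+4r)}{\omega_nr^n}\leq\frac{\sigma_ne^{4(n-1)r}}{\omega_nr^n}\,e^{(n-1)\ell/2}.
\]
If $\ell<2r$ and $S_r(x)$ is non-empty, then $S_r(x)$ generates an infinite group, which has a nilpotent subgroup of finite index by the Margulis lemma. Let $z$ be a non-trivial central element of that subgroup. Each $g\in S_r(x)$ has a non-trivial power that commutes with $z$, so its axis is the line $\alpha_z$. Thus $\#S_r(x)\leq2$.
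\end{proof}

\begin{thebibliography}{FBP22b}

\bibitem[BGS85]{BGS}
W.~Ballmann, M.~Gromov and V.~Schroeder, \emph{Manifolds of nonpositive curvature}, Progress in Mathematics 61, Birkh\"auser, 1985.

\bibitem[Bus80]{Buser}
P.~Buser, \emph{On Cheeger's inequality $\lambda_1\geq h^2/4$}, in Geometry of the Laplace operator, Proc. Sympos. Pure Math. 36, Amer. Math. Soc., 1980, 29--77.

\bibitem[Cha06]{Chavel}
I.~Chavel, \emph{Riemannian geometry: a modern introduction}, 2nd ed., Cambridge University Press, 2006.

\bibitem[FBP22a]{FBP}
M.~Fortier Bourque and B.~Petri, \emph{Kissing numbers of closed hyperbolic manifolds}, Amer. J. Math. 144 (2022), 1067--1085; arXiv:1905.11083.

\bibitem[FBP22b]{FBPgraphs}
M.~Fortier Bourque and B.~Petri, \emph{Kissing numbers of regular graphs}, Combinatorica 42 (2022); arXiv:1909.12817.

\bibitem[FBP23]{FBPlp}
M.~Fortier Bourque and B.~Petri, \emph{Linear programming bounds for hyperbolic surfaces}, arXiv:2302.02540.

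\bibitem[KM68]{KM}
D.~A. Kazhdan and G.~A. Margulis, \emph{A proof of Selberg's hypothesis}, Mat. Sb. 75 (117) (1968), 163--168.

\bibitem[Kee74]{Keen}
L.~Keen, \emph{Collars on Riemann surfaces}, in Discontinuous groups and Riemann surfaces, Ann. of Math. Studies 79, Princeton University Press, 1974, 263--268.

\bibitem[Par13]{Par}
H.~Parlier, \emph{Kissing numbers for surfaces}, J. Topol. 6 (2013), 777--791.

\bibitem[Zas38]{Zas}
H.~Zassenhaus, \emph{Beweis eines Satzes \"uber diskrete Gruppen}, Abh. Math. Sem. Univ. Hamburg 12 (1938), 289--312.

\end{thebibliography}

\end{document}
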